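# Two-length scaling of spin-vortex dynamics in an isolated spin-1 Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an isolated two-dimensional spin-1 Bose gas in the easy-plane ferromagnetic phase, where simulations indicate that polar-core and Mermin-Ho vortices set different macroscopic lengths. We prove this separation of scales from the Gross-Pitaevskii equation for finitely many dilute vortices of near-minimal energy. The proof covers all interaction strengths and Zeeman energies within the phase. In one solution and over one time scale $T$, polar-core vortices at spacing $T/\sqrt{\ln T}$ obey Newton's law, while Mermin-Ho vortices at spacing $\sqrt T$ obey a first-order law with two charges. All coefficients are explicit. We also prove that a Mermin-Ho vortex is strictly bound against splitting.

## I. Introduction

A system quenched into an ordered phase usually contains topological defects, whose motion controls how fast order spreads. The dynamic scaling hypothesis asserts that a single growing length describes the resulting pattern [1].

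Spin-1 condensates offer a test of this hypothesis, because their easy-plane phase has two kinds of spin vortex. Coarsening by polar-core vortices (PCVs) was simulated in Ref. [2], and coarsening by Mermin-Ho vortices (MHVs) in Ref. [3]. Schmied, Gasenzer and Blakie [4] simulated a quench that produces both. They fitted the spacings by $t/\ln t$ and $(t/\ln t)^{1/2}$, respectively, and concluded that single-length scaling fails.

The theory of these vortices has so far been formal. Turner [5] argued that PCVs move inertially, with a constant mass set by the core. Williamson and Blakie [6] tested his model and added a phenomenological damping to match their simulations. Sonin [7] obtained the velocity of a nonsingular vortex from hydrodynamic momentum balance. Logarithmic vortex masses have long been discussed for scalar superfluids [8]. Rigorous motion laws are known for the scalar Gross-Pitaevskii equation (GPE) [9] and for the Ginzburg-Landau wave equation [10]. The first is of first order and the second is Newtonian. We know of no rigorous motion law for the spin-1 GPE.

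Here we prove that both kinds of law hold simultaneously in the spin-1 GPE, on two lengths whose ratio diverges. This gives the exponents $1$ and $1/2$ without a fit. It also determines the PCV mass, which is not constant at large spacing. We follow the strategy of Refs. [9,10], combining energy bounds with momentum balance. Two further ingredients are needed: the binding of an MHV, and a way to extract the PCV velocity from the spin current. The theorem concerns prepared states up to the first collision, and does not cover a random quench at finite energy density.

Section II defines the model, and Sec. III describes its vortices. Section IV states the laws of motion and their consequences for scaling. We conclude in Sec. V. The proofs are in the Appendices.

## II. Spin-1 Bose gas

We consider a field $\psi=(\psi_1,\psi_0,\psi_{-1})^T$ on the plane with Hamiltonian density
$$\frac{\hbar^2}{2M}|\nabla\psi|^2+q\,\psi^\dagger f_z^2\psi+\frac{c_0}2n^2+\frac{c_1}2|\mathbf F|^2 ,$$
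where $n=\psi^\dagger\psi$ and $\mathbf F=\psi^\dagger\mathbf f\psi$. We assume $c_1<0<c_0+c_1$ and $0<q<q_0=2|c_1|n_0$, with $n_0$ the background density. We use units $\hbar=2M=n_0=q_0=1$ and write $g=c_0+c_1$.

Put $n_s=|\psi_1|^2+|\psi_{-1}|^2$ and $S=\psi_0^2-2\psi_1\psi_{-1}$, so that $|\mathbf F|^2=n^2-|S|^2$. After subtracting the chemical potential and a constant, the energy is $E=\int e(\psi)$, with $e=|\nabla\psi|^2+V$ and
$$V=\tfrac g2(n-1)^2+\tfrac14(|S|-q)^2+\tfrac q2\,(|S|-n+2n_s).\tag{1}$$
The last bracket is at least $(|\psi_1|-|\psi_{-1}|)^2$. Hence
$$V\ge qF_z^2/(4n_s).\tag{2}$$

The ground states form the torus $\mathcal M=\{G(\theta,\phi)\psi^\circ\}$, where
$$G(\theta,\phi)=e^{i\theta}e^{-i\phi f_z},\qquad \psi^\circ=\big(\sqrt{\kappa/2},\sqrt{1-\kappa},\sqrt{\kappa/2}\big)^T,\qquad \kappa=\tfrac{1-q}2 .$$
On $\mathcal M$ the order parameter is $F_\perp=F_x+iF_y=\sqrt{1-q^2}\,e^{i\phi}$. With $\delta=\operatorname{dist}(\psi,\mathcal M)$, the potential $V$ is bounded above and below by multiples of $\delta^2+\delta^4$.

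The GPE is
$$i\partial_t\psi=-\nabla^2\psi+N,\qquad N=\partial V/\partial\psi^*.\tag{3}$$
We take $\psi-\psi^\circ$ in every Sobolev space $H^k$. Such solutions conserve $E$ and are global, by the usual Brezis-Gallouet argument for cubic equations in two dimensions [11].

Define the mass current $\mathbf j=\operatorname{Im}\psi^\dagger\nabla\psi$ and the spin current $\mathbf j_s=-\operatorname{Im}\psi^\dagger f_z\nabla\psi$. For any compactly supported, divergence-free vector field $X$, Eq. (3) gives
$$\partial_tn=-2\operatorname{div}\mathbf j,\qquad \partial_tF_z=2\operatorname{div}\mathbf j_s,\tag{4}$$
$$\frac d{dt}\int X\cdot\mathbf j=\int\partial_tX\cdot\mathbf j+2\int\nabla X:\operatorname{Re}(\nabla\psi^\dagger\otimes\nabla\psi),\tag{5}$$
$$\partial_t\mathbf j_s=\nabla\big[\big(\tfrac q2+g(n-1)\big)F_z\big]-\tfrac12\nabla\nabla^2F_z+2\operatorname{div}\operatorname{Re}(\nabla\psi^\dagger\otimes f_z\nabla\psi)-2\operatorname{Re}(N^\dagger f_z\nabla\psi).\tag{6}$$
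Long spin waves therefore travel at speed $c_s=\sqrt q$.

## III. Spin vortices

A vortex has a charge $d=(\nu,\sigma)$, given by the windings of $\theta$ and $\phi$. A PCV has charge $(0,\pm1)$, an MHV has $(\pm1,\pm1)$, and a pure mass vortex has $(\pm1,0)$. We write $\langle d,d'\rangle=\nu\nu'+\kappa\sigma\sigma'$ and $|d|^2=\langle d,d\rangle$.

Let $\vartheta$ be the polar angle. We call a locally Lipschitz field *admissible with charge $d$* if it equals $G(\nu\vartheta,\sigma\vartheta)\chi$ outside some disc, where $\chi$ has finite energy, has no winding, and approaches $\mathcal M$ uniformly at infinity. Its renormalized energy is
$$\mathcal E(\psi)=\lim_{R\to\infty}\Big[\int_{B_R}e(\psi)-2\pi|d|^2\ln R\Big].$$
The core energy $\gamma_d$ is the infimum of $\mathcal E$ at charge $d$. It is finite for the charges above (Appendix A), and by symmetry it depends only on $|\nu|$ and $|\sigma|$. To vortices at points $a_i$ we assign the energy
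$$H(a)=W(a)+\sum_i\gamma_{d_i},\qquad W(a)=-2\pi\sum_{i\ne j}\langle d_i,d_j\rangle\ln|a_i-a_j|.\tag{7}$$

A mass vortex and a PCV have no logarithmic interaction, so $W$ does not prevent an MHV from splitting into these two. The following result, proved in Appendix B, shows that splitting costs energy.

**Proposition.** *For all $g>0$ and $0<q<1$, the binding energy $E_b=\gamma_{(1,0)}+\gamma_{(0,1)}-\gamma_{(1,1)}$ is strictly positive.*

## IV. Ordering dynamics

### A. Scaling limit

Let $L\to\infty$ and put
$$\Lambda=\ln L,\qquad T=L\sqrt\Lambda,\qquad \ell=\sqrt T,\qquad \tau=t/T .\tag{8}$$
Fix finitely many vortices with $\sum_id_i=0$. Some are PCVs. The others have $\nu_i=\pm1$ and $\sigma_i\in\{0,\pm1\}$, and are grouped into clusters $c$ at distinct fixed sites $Z_c$. A cluster may have a single member. The predicted positions $b_i$ and length scales $\lambda_i$ are
$$b_i=LA_i(\tau),\ \ \lambda_i=L\quad\text{(PCV)},\qquad b_i=LZ_c+\ell B_i(\tau),\ \ \lambda_i=\ell\quad(i\in c).$$
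With the convention $A_j=Z_c$ for $j\in c$, and $x^\perp=(-x_2,x_1)$, the scaled positions solve
$$A_i''=2q\,\sigma_i\sum_{j\ne i}\sigma_j\frac{A_i-A_j}{|A_i-A_j|^2}\qquad\text{(PCV)},\tag{9}$$
$$B_i'=2\nu_i\sum_{j\in c,\ j\ne i}\langle d_i,d_j\rangle\frac{(B_i-B_j)^\perp}{|B_i-B_j|^2}\qquad(i\in c).\tag{10}$$
We fix a solution on an interval $[0,\tau_0]$ on which no denominator vanishes.

### B. Detection of spin vortices

Near $\mathcal M$, the nearest-point projection defines the phases $\theta$ and $\phi$. Fix a small $\delta_1$ and a smooth cutoff $\Theta(\delta)$ that equals $1$ for $\delta\le\delta_1/2$ and $0$ for $\delta\ge3\delta_1/4$. The mass and spin vorticities are
$$\omega=\operatorname{curl}\alpha,\quad \omega_s=\operatorname{curl}\beta,\qquad\text{where }\alpha=\Theta\nabla\theta,\quad\beta=\Theta\nabla\phi .$$
Their distance from point vortices at positions $a_i$ is
$$\mathfrak d(\psi,a)=\sup_{|\nabla\zeta|\le1}\Big|\int\zeta\omega-2\pi\sum\nu_i\zeta(a_i)\Big|+\sup_{|\nabla\zeta|\le1}\Big|\int\zeta\omega_s-2\pi\sum\sigma_i\zeta(a_i)\Big| .$$
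A bound $\mathfrak d\le C$ locates both vorticities to within a bounded number of healing lengths.

Let $\eta_i=\eta((x-b_i)/\lambda_i)$, where $\eta$ is smooth, equals $1$ on $B_\varrho$ and vanishes outside $B_{2\varrho}$. The constant $\varrho$ is chosen so that $|b_i-b_j|\ge10\varrho\lambda_i$ for $j\neq i$. The measured position of a cluster member is
$$a_i(t)=b_i+\frac1{2\pi\nu_i}\int\eta_i\,(x-b_i)\,\omega .$$
For a PCV we replace $\nu_i,\omega$ by $\sigma_i,\omega_s$.

The impulse $P_i$ is defined, for unit vectors $u$, by
$$u\cdot P_i=\int X_i\cdot\mathbf j,\qquad X_i=\nabla^\perp\zeta_i,\qquad \zeta_i=-\eta_i\,u^\perp\cdot(x-o_i).$$
Here $o_i=0$ for a PCV and $o_i=LZ_c$ for $i\in c$. Note that $X_i=u$ near $b_i$.

### C. Universal laws of motion

Put $m_0=2\pi\kappa/q$.

**Theorem.** *Let $g>0$ and $0<q<1$. Suppose that solutions of Eq. (3), indexed by $L$, satisfy at $t=0$*
$$\mathfrak d(\psi,b)=o(\Lambda),\qquad \frac{P_i}{\sqrt\Lambda}\to m_0A_i'\ \ \text{(PCV)},\qquad E\le H(b)+\frac{m_0}2\sum_{\rm PCV}|A_i'|^2+o(1).\tag{11}$$
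*Then, uniformly for $0\le t\le\tau_0T$,*
$$\mathfrak d(\psi,a)\le C,\qquad \frac{|a_i-b_i|}{\lambda_i}\to0,\qquad \frac{P_i}{\sqrt\Lambda}\to m_0A_i'\ \ \text{(PCV)}.\tag{12}$$
*Initial states satisfying Eq. (11) exist for every such solution of Eqs. (9) and (10).*

The proof is in Appendix C. The limiting laws do not involve $g$. In physical units, a PCV has the leading-order mass
$$m_{\rm PCV}=\frac{\pi\hbar^2n_0(1-q/q_0)}{q}\,\ln\frac L{\xi_s},\qquad \xi_s=\frac{\hbar}{\sqrt{Mq_0}} .\tag{13}$$
This is its energy divided by $c_s^2$. The mass resides in the longitudinal magnetization of the far field. An MHV is driven by both mass and spin flows, and Eq. (10) agrees with Sonin's formula [7] as $q\to0$.

### D. Violation of single-length scaling

**Corollary.** *Under the hypotheses of the theorem, for each $\tau\le\tau_0$ the following limits hold in $L^2_{\rm loc}$, each after multiplication by an $x$-independent phase:*
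$$F_\perp(Lx,T\tau)\to\sqrt{1-q^2}\,\prod_je^{i\sigma_j\arg(x-A_j(\tau))},$$
$$F_\perp(LZ_c+\ell x,T\tau)\to\sqrt{1-q^2}\,\prod_{j\in c}e^{i\sigma_j\arg(x-B_j(\tau))}.$$

The phases cancel in $F_\perp^*(x)F_\perp(y)$. This two-point function thus has two scaling limits that evolve over the same time $T$, on the lengths
$$L_{\rm PCV}=L\simeq T/\sqrt{\ln T},\qquad L_{\rm MHV}=\ell=\sqrt T .\tag{14}$$
No single rescaling of space captures both. On the scale $L$ the clusters are motionless points, while on the scale $\ell$ the PCVs are infinitely far away. In particular, MHVs spaced as widely as the PCVs stay frozen while the PCVs cross the pattern. Two examples show that distances do change on both scales.

*A PCV pair.* Release two opposite PCVs from rest at distance $L$, with all clusters spin neutral. Their scaled separation obeys $r''=-4q/r$, so $r'^2=8q\ln(1/r)$. Taking $L\to\infty$ first, the time to reach a fraction of the initial distance tends, as that fraction goes to zero, to
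$$t_{\rm pair}\simeq\sqrt{\frac\pi8}\;\frac L{c_s}\,\sqrt{\ln(L/\xi_s)} .\tag{15}$$
This is $\sqrt{\ln(L/\xi_s)}$ times the prediction of the undamped model of Ref. [6], evaluated with the spring constant fitted there. That work observed a $q$-independent enhancement of about $2.7$ at $L=20\xi_s$. At this spacing the logarithm is too small for a quantitative comparison.

*An MHV triple.* Take a cluster with charges $(1,1),(1,1),(-1,1)$, neutralized by vortices elsewhere. Let $l_{ij}=|B_i-B_j|$, and let $\mathcal A$ be the area of the triangle. Equation (10) gives
$$(l_{12}^2)'=\pm8(1-\kappa)\,\mathcal A\,(l_{13}^{-2}-l_{23}^{-2}),$$
where the orientation sets the sign. At $q=1/3$, conservation of impulse and energy fixes $l_{12}^2-l_{13}^2-l_{23}^2$ and $l_{12}^2/(l_{13}l_{23})$. A triangle with a right angle at the third vortex then keeps its shape. If it is not isosceles, $l_{12}^2$ is linear in $\tau$ with nonzero slope, which is exact square-root growth or collapse.

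## V. Conclusion and Outlook

We have derived two coexisting scaling laws from the spin-1 GPE, with explicit equations of motion and no adjustable parameter. An MHV carries mass circulation, so the Coulomb force fixes its velocity. A PCV carries none, so the same force fixes its acceleration. The strict binding of the MHV keeps the two species distinct.

The powers in Eq. (14) match those fitted in Ref. [4], but the logarithms differ. This is no contradiction, because vortices in a quench move through a heated background. We have not proved the decay laws for the vortex number in that setting. Doing so would require control of annihilation events and of the waves they release. Equation (15) can be tested more directly, by measuring how the collision time of a single pair depends on its size.

## Appendix A: Energy of a vortex configuration

Constants may depend on $g$, $q$ and the fixed configuration, but never on $L$. Renormalized energies for general vacuum manifolds are developed in Ref. [12]. We prove the versions needed here.

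Near $\mathcal M$ write $\psi=G(\theta,\phi)(\psi^\circ+z)$, with $z$ normal to $\mathcal M$. Then
$$|\nabla\psi|^2=(1+O(\delta))\,(|\nabla\theta|^2+\kappa|\nabla\phi|^2+|\nabla z|^2).$$
Put $h=(1-\delta/\delta_1)_+$ and $w=V+(1-h)|\nabla\psi|^2+h|\nabla z|^2$. For small $\delta_1$,
$$e\ge h(|\nabla\theta|^2+\kappa|\nabla\phi|^2)+\tfrac12w,\qquad w\ge c(1-h)|\nabla h|,\tag{A1}$$
$$|\mathbf j-\alpha|+|\mathbf j_s-\kappa\beta|\le C\delta|\nabla\psi|,\qquad|\omega|+|\omega_s|\le C\,\mathbf 1_{h\le1/2}|\nabla\psi|^2\le Cw.\tag{A2}$$
Also $|n-1|+|n_s-\kappa|+|F_z|\le C\sqrt V$.

Given points $a_i$ with polar angles $\vartheta_i$, define
$$\mathbf k=\sum\nu_i\nabla\vartheta_i,\qquad \mathbf k_s=\sum\sigma_i\nabla\vartheta_i,\qquad \chi=G\Big(\sum\nu_i\vartheta_i,\sum\sigma_i\vartheta_i\Big)^{-1}\psi .$$
Let $\Omega_r=\mathbb R^2\setminus\bigcup B_r(a_i)$, $\mathcal X(r)=\int_{\Omega_r}e(\chi)$ and $\bar k=|\mathbf k|+|\mathbf k_s|$. Direct calculation gives
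$$\mathbf j(\psi)=\mathbf j(\chi)+n\mathbf k-F_z\mathbf k_s,\qquad \mathbf j_s(\psi)=\mathbf j_s(\chi)+n_s\mathbf k_s-F_z\mathbf k,\tag{A3}$$
$$e(\psi)=e(\chi)+|\mathbf k|^2+\kappa|\mathbf k_s|^2+2\mathbf k\cdot\alpha(\chi)+2\kappa\mathbf k_s\cdot\beta(\chi)+O\big(\bar k\,e(\chi)+\bar k^2\sqrt V\big).\tag{A4}$$

**Lemma 1.** *Let $\psi$ be admissible with charge $\sum d_i$, and let the $a_i$ be at mutual distances at least $D\ge8r\ge8$. Suppose that $Q\ge1$ bounds $\mathfrak d(\psi,a)+\mathcal X(r)+\sum_i\int_{B_{2r}(a_i)}e(\psi)$, and put $\Gamma=Q(1/r+r/D)$. Then, for $r\le r'\le2r$,*
$$\mathcal E(\psi)=W(a)+\mathcal X(r')+\sum_i\Big[\int_{B_{r'}(a_i)}e(\psi)-2\pi|d_i|^2\ln r'\Big]+O(\Gamma).\tag{A5}$$
*Suppose also that $\Gamma$ and $\mu=\mathcal X(r)-\mathcal X(2r)$ are small. Then for some such $r'$ there are admissible fields $\psi_i$ of charge $d_i$, equal to $\psi$ on $B_{r'}(a_i)$, with*
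$$\mathcal E(\psi)=W(a)+\mathcal X(r')+\sum_i\mathcal E(\psi_i)+O(\mu+\Gamma).\tag{A6}$$
*Moreover, $\chi$ extends from $\Omega_{r'}$ to an admissible field $\chi_0$ of charge zero at an energy cost $O(\mu)$. All added parts have $h>1/2$.*

*Proof.* Integrate Eq. (A4) over $\Omega_{r'}$. By Green's identity, the terms $|\mathbf k|^2+\kappa|\mathbf k_s|^2$ give $W-2\pi\sum|d_i|^2\ln r'+O(r/D)$ after renormalization. The remainder is $O(Q/r)$.

For the cross term, let $\zeta=\sum\nu_i\ln\max(|x-a_i|,r')$. Then $|\nabla\zeta|\le C/r$, and $\nabla^\perp\zeta=\mathbf k$ on $\Omega_{r'}$. Inside the discs, $|\nabla\zeta|\le C/D$. Since $\alpha(\chi)=\alpha(\psi)-\Theta\mathbf k$ and $1-\Theta\le CV$,
$$\int_{\Omega_{r'}}\mathbf k\cdot\alpha(\chi)=\int\nabla^\perp\zeta\cdot(\alpha(\psi)-\mathbf k)+O(\Gamma)=-\int\zeta\omega+2\pi\sum\nu_i\zeta(a_i)+O(\Gamma)=O(\Gamma).$$
No term arises at infinity, because $\alpha-\mathbf k$ is square integrable there and has no circulation. The spin term is treated identically. This proves Eq. (A5).

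Next choose $r'$ so that $\oint e(\chi)\le C\mu/r$ on each circle $\partial B_{r'}(a_i)$. The one-dimensional Sobolev inequality gives $\delta^2\le C\mu/r$ there, so $\chi=G(\tilde\theta,\tilde\phi)(\psi^\circ+z)$. Test $\mathfrak d$ with a cutoff between the radii $r$ and $2r$. By Eq. (A2) this annulus carries total vorticity $O(\mu)$. The integer windings of $\tilde\theta$ and $\tilde\phi$ are therefore $O(\mu+Q/r)$, hence zero.

Extend $\chi$ inward by reducing $z$ linearly to zero over unit distance, and by interpolating $\tilde\theta,\tilde\phi$ to their means over a distance of order $r$. By Wirtinger's inequality this costs $O(\mu)$. The result is $\chi_0$.

To define $\psi_i$, extend $G(\nu_i\vartheta_i,\sigma_i\vartheta_i)^{-1}\psi$ outward in the same way. Its phases differ from those of $\chi$ by functions with gradient $O(1/D)$. The cross terms of Eq. (A4) now vanish on each circle, so
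$$\mathcal E(\psi_i)=\int_{B_{r'}(a_i)}e(\psi)-2\pi|d_i|^2\ln r'+O(\mu+r^{-2}+r^2/D^2).\tag{A7}$$
Equation (A6) follows. ∎

Applying this construction on a distant circle, we can make any admissible field exactly a vortex ground state outside a disc, with an arbitrarily small change of $\mathcal E$.

We use two standard facts [13]. First, a compact planar set can be covered by finitely many disjoint discs whose total radius is at most the length of its boundary. Second, a finite family of discs of total radius $r_0$ can be grown, for any $s\ge r_0$, into a disjoint family of total radius $s$. For each new disc $B$ and any phase $\theta$ defined outside the old discs, the integral of $|\nabla\theta|^2$ over $B$ minus the old discs is at least $2\pi|\deg_B\theta|\ln(s/r_0)$.

**Lemma 2.** *For $d\in\{0,\pm1\}^2$ we have $\gamma_d>-\infty$. If $\psi$ is admissible with charge $d$ and $\mathcal E(\psi)\le K$, there are points $p,p'$ with the following property. Assigning the charge $(\nu,0)$ to $p$ and $(0,\sigma)$ to $p'$,*
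$$\mathfrak d+\int V+\mathcal X(1)+\int_{B_1(p)\cup B_1(p')}e(\psi)\le C_K .$$
*A point with zero charge is omitted.*

*Proof.* By the preceding remark, we may assume that $\psi$ is a vortex ground state outside a disc. For $0<y<1$, let $r_y$ be the infimal total radius of finite disc covers of $\{h\le y\}$. Put
$$J_y=\lim_{R\to\infty}\Big[\int_{B_R\cap\{h>y\}}|\nabla\theta|^2-2\pi\nu^2\ln R\Big],$$
and define $J_y'$ likewise with $\phi$ and $\sigma$.

Grow a cover to a very large total radius $s$. The new discs lie in $B_{3s}$ and their degrees sum to $\nu$. Hence $J_y\ge-2\pi\nu^2\ln(3r_y)$, and similarly for $J'_y$. Equation (A1) and the coarea formula give
$$\mathcal E\ge\int_0^1\big[J_y+\kappa J_y'+c(1-y)r_y\big]dy+\tfrac14\int w .$$
Both $J_y$ and $J'_y$, with any fixed positive fraction of $c(1-y)r_y$ added, are at least $-C(1+|\ln(1-y)|)$. This bound is integrable. Thus $\mathcal E\ge-C$ and $\int w\le C_K$. Moreover, some $y\in(\frac12,\frac34)$ has $J_y,J_y',r_y\le C_K$.

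Cover $\{h\le y\}$ by discs of total radius $r_0=C_K$. Grow them to total radius $s$, and then apply the previous bound starting from the grown family. This gives
$$J_y\ge2\pi\sum_B|\deg_B\theta|\ln(s/r_0)-2\pi\nu^2\ln(3s).$$
For a large constant $s=s(K)$, this forces $\sum_B|\deg_B\theta|=|\nu|$. Let $p$ be the center of the unique disc of nonzero degree, if there is one. Define $p'$ likewise from $\phi$. The vorticities are supported in the discs and have total variation at most $C_K$, so $\mathfrak d\le C_K$.

On a circle about $p$ of radius $R>s$ that misses the discs,
$$\oint|\nabla\theta|^2=\frac{2\pi\nu^2}R+\oint|\nabla\theta-\nu\nabla\vartheta_p|^2 .$$
The other radii have total measure at most $3s$, and $|\alpha|^2\le Cw$ on $\{h\le y\}$. The bound on $J_y$ therefore gives $\|\alpha-\nu\nabla\vartheta_p\mathbf 1_{|x-p|>1}\|_2\le C_K$. The same holds for $\beta$. Finally,
$$e(\chi)\le C\big(w+|\alpha-\mathbf k|^2+|\beta-\mathbf k_s|^2\big)\ \text{ on }\Omega_1,\qquad e(\psi)\le C\big(w+|\alpha|^2+|\beta|^2\big),$$
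which gives the remaining bounds. ∎

## Appendix B: Binding of a Mermin-Ho vortex

We exhibit an attraction of order $(\ln r)/r^2$ between a mass vortex and a PCV. An interaction of this form was found by asymptotic methods for binary condensates in Ref. [14].

### 1. Optimal cores

Let $d=(1,0)$ or $(0,1)$. Take a minimizing sequence for $\gamma_d$, and translate the point of Lemma 2 to the origin. A subsequence converges weakly in $H^1_{\rm loc}$ to a field $U$ with $\mathcal X(1)<\infty$. Equation (A5), with $Q=C\ln r$, gives
$$\int_{B_r}e(U)-2\pi|d|^2\ln r\le\gamma_d+o(1)\qquad(r\to\infty).$$
The bound on $\mathfrak d$ passes to the limit for compactly supported test functions. So Eq. (A7) applies to $U$ on large circles, with $\mu\to0$. If a compactly supported change lowered the energy of $U$, this extension would produce a field with $\mathcal E<\gamma_d$. By density it could be taken Lipschitz, which is impossible. Hence $U$ solves $\nabla^2U=N$. It is smooth and bounded by elliptic regularity.

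### 2. Decay

We use the Bochner method [15]. Viewing $U$ as a map into $\mathbb R^6$,
$$\nabla^2V=V''(\nabla U,\nabla U)+\tfrac12|V'|^2,\qquad\nabla^2e\ge2V''(\nabla U,\nabla U)+\tfrac12|V'|^2 .$$
Near $\mathcal M$ we have $|V'|^2\ge cV$ and $V''(\nabla U,\nabla U)\ge c|\nabla z|^2-C\delta|\nabla U|^2$. Away from $\mathcal M$ we have $e\ge c$. Therefore $\nabla^2e\ge-Ce^2$ everywhere, and near $\mathcal M$
$$\nabla^2V\ge c(V+|\nabla z|^2)-C|\nabla U|^4 .\tag{B1}$$

The mean value inequality [16] states that if $e\ge0$, $\nabla^2e\ge-Ce^2$ and $\int_{B_R(x)}e<\pi/(8C)$, then $e(x)\le8(\pi R^2)^{-1}\int_{B_R(x)}e$. For large $|x|$ it applies with $R$ a small multiple of $|x|$, giving $e\le C|x|^{-2}$. Comparison with a multiple of $|x|^{-4}$ in Eq. (B1) gives $\delta\le C|x|^{-2}$. Integrating Eq. (B1) against cutoffs then gives $\int_{|x|>r}|\nabla z|^2\le Cr^{-2}$.

Both currents of $U$ are divergence-free. By Eq. (A2), the single-valued phase $\tilde\theta$ of $\chi$ satisfies $\nabla^2\tilde\theta=\operatorname{div}\mathbf g$ for large $|x|$, with $|\mathbf g|\le C(1+|x|)^{-3}$. Cut $\tilde\theta$ off near the origin. The additional source has integral zero, since $\nabla\tilde\theta\in L^2$, and so it can be absorbed into $\mathbf g$. Then $\nabla\tilde\theta=\nabla(\nabla^2)^{-1}\operatorname{div}\mathbf g$.

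The part of $\mathbf g$ inside $B_{r/2}$ contributes $O(|x|^{-2})$ for $|x|>r$. The remaining part contributes $O(r^{-2})$ in $L^2$. The same holds for $\tilde\phi$, so $\mathcal X(r)\le Cr^{-2}$.

Equations (A4) and (A7) now give a field $U_r$ that equals $U$ on $B_r$ and is a vortex ground state outside $B_{4r}$, with
$$\mathcal E(U_r)\le\gamma_d+Cr^{-2},\qquad\int_{|x|>r}\sqrt{V(U_r)}\le C.\tag{B2}$$

### 3. Depletion

For large $|x|$, each component obeys
$$\nabla^2\ln|U_m|+|\nabla\ln|U_m||^2-|\nabla\arg U_m|^2=\operatorname{Re}(N_m/U_m).$$
Put $\Sigma=n-2n_s-q$. Up to $O(\delta^2)$, the right side is $g(n-1)+\Sigma/2$ for $m=0$. Its average over $m=\pm1$ is $g(n-1)-\Sigma/2$.

Integrate against a smooth radial cutoff extending to radius $r$. The left side gives $-2\pi(\nu-m\sigma)^2\ln r+O(1)$. Since $n_s-\kappa=(n-1-\Sigma)/2$, we find
$$\int_{B_r}\big(n_s(U^{(1,0)})-\kappa\big)=-\frac\pi g\ln r+O(1),\qquad\int_{B_r}\big(n(U^{(0,1)})-1\big)=-\frac\pi g\ln r+O(1).\tag{B3}$$

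### 4. Proof of the Proposition

Place $U=U_r^{(1,0)}$ at $0$ and $U'=U_r^{(0,1)}$ at a point $y$ with $|y|=10r$. Remove their constant phases at infinity. Define
$$\Psi=\begin{cases}G(0,\vartheta_y)U&\text{on }B_{4r}(0),\\ G(\vartheta_0,0)U'&\text{on }B_{4r}(y),\\ G(\vartheta_0,\vartheta_y)\psi^\circ&\text{elsewhere.}\end{cases}$$
This field is admissible with charge $(1,1)$, and exactly
$$\begin{aligned}\mathcal E(\Psi)=\mathcal E(U)+\mathcal E(U')&+\int_{B_{4r}(0)}\big[2\nabla\vartheta_y\cdot\mathbf j_s(U)+|\nabla\vartheta_y|^2(n_s(U)-\kappa)\big]\\&+\int_{B_{4r}(y)}\big[2\nabla\vartheta_0\cdot\mathbf j(U')+|\nabla\vartheta_0|^2(n(U')-1)\big].\end{aligned}$$
Exchanging $U_1$ and $U_{-1}$ reverses $\mathbf j_s(U)$. The same exchange combined with complex conjugation reverses $\mathbf j(U')$. These operations preserve the respective charges, energies and densities. We may therefore assume that both current terms are nonpositive.

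On $B_{4r}(0)$ we have $|\nabla\vartheta_y|^2=|y|^{-2}(1+O(|x|/r))$, and similarly on the other disc. Equations (B2) and (B3), with $\delta\le C|x|^{-2}$, give
$$\gamma_{(1,1)}\le\gamma_{(1,0)}+\gamma_{(0,1)}-\frac{2\pi}{g}\frac{\ln r}{100\,r^2}+\frac C{r^2}.$$
Taking $r$ large proves $E_b>0$. ∎

**Lemma 3.** *If $\psi$ has the charge of an MHV and $\mathcal E(\psi)\le\gamma_{(1,1)}+E_b/2$, then the points of Lemma 2 satisfy $|p-p'|\le C$.*

*Proof.* Suppose that $D=|p-p'|$ is large. Since $\mathcal X(1)\le C$, some dyadic $r\in[D^{1/4},D^{1/2}]$ has $\mu\le C/\ln D$. Apply Eq. (A6) with $Q=C\ln D$ and $W=0$. It gives $\mathcal E(\psi)\ge\gamma_{(1,1)}+E_b-o(1)$ as $D\to\infty$, a contradiction. ∎

## Appendix C: Proof of the Theorem and Corollary

Put $\Pi_i=P_i/\sqrt\Lambda$ and define the error
$$\Xi=\sum_i\frac{|a_i-b_i|}{\lambda_i}+\sum_{\rm PCV}|\Pi_i-m_0A_i'| .$$
Both $\Xi$ and $\mathfrak d(\psi,a)$ are continuous in time. Initially they are $o(1)$ and $o(\Lambda)$, respectively. Let $[0,t_*]$ be the largest subinterval of $[0,\tau_0T]$ on which $\Xi\le\Xi_0$ and $\mathfrak d(\psi,a)\le\Lambda$. The small constant $\Xi_0\ll\varrho$ is fixed below.

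All estimates are uniform on $[0,t_*]$, with constants independent of $\Xi_0$. We set $r_1=\exp(\Lambda^{1/3})$ and $r_2=L/\Lambda$.

### 1. Decomposition of the energy

Up to a constant and $o(1)$, $W(b)$ is the sum of an energy between sites and an energy within each cluster. Equations (9) and (10) therefore conserve $W(b)+\frac{m_0}2\sum|A_i'|^2$ up to $o(1)$. Since $|\nabla_iW|\le C/\lambda_i$, Eq. (11) implies
$$E-H(a)\le\frac{m_0}2\sum_{\rm PCV}|A_i'|^2+C\Xi+o(1)\le C.\tag{C1}$$

In particular $E\le C\Lambda$. Lemma 1 applies for $\Lambda^2\le r\le r_1/2$, with $Q=C\Lambda$, $D=c\ell$ and $\Gamma\to0$. At $r=\Lambda^2$, Eq. (A5) gives $\mathcal X(\Lambda^2)\le C\ln\Lambda$. Some dyadic annulus in this range then has $\mu\le C\Lambda^{-1/3}\ln\Lambda$. Equation (A6) yields
$$E-H(a)=\mathcal X(r')+\sum_i[\mathcal E(\psi_i)-\gamma_{d_i}]+o(1).\tag{C2}$$

All these terms are nonnegative, hence bounded. Lemma 2 thus applies to each $\psi_i$ and to $\chi_0$. We have the identity
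$$\omega(\psi)=\sum_i\omega(\psi_i)+\omega(\chi_0)+\operatorname{curl}\big[(\Theta-1)\mathbf k\,\mathbf 1_{\Omega_{r'}}\big],$$
and its analogue for $\omega_s$. The last bracket is bounded in $L^1$. Consequently, for $|\nabla\zeta|\le1$,
$$\int\zeta\omega=2\pi\sum\nu_i\zeta(p_i)+O(1),\qquad\int\zeta\omega_s=2\pi\sum\sigma_i\zeta(p_i')+O(1),\tag{C3}$$
with $p_i$ and $p_i'$ within $r_1+C$ of $a_i$. We also obtain $\int V\le C$ and $\int_{B_{r_1}(a_i)}e\le C\Lambda^{1/3}$.

### 2. Kinetic energy of a PCV

For a PCV, $\zeta_i$ vanishes near all mass vortices. Hence $\int X_i\cdot\alpha=O(1)$ by Eq. (C3).

It remains to integrate $X_i\cdot(\mathbf j-\alpha)$. By Eq. (A2), the disc $B_{r_1}(a_i)$ contributes $O(\Lambda^{1/6})$. On the rest of the support of $X_i$, Eq. (A3) gives
$$\mathbf j-\alpha=-\sigma_iF_z\nabla\vartheta_i+O\big(\delta|\nabla\chi|+\sqrt V/L\big).$$
The error integrates to $O(1)$. Distances beyond $r_2$ contribute $O(\sqrt{\ln\Lambda})$. With $\mathcal R_i=\{r_1<|x-a_i|<r_2\}$, we obtain
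$$P_i=-\sigma_i\int_{\mathcal R_i}F_z\nabla\vartheta_i+o(\sqrt\Lambda).\tag{C4}$$

Now $\int_{\mathcal R_i}n_s(u\cdot\nabla\vartheta_i)^2=\pi\kappa\Lambda(1+o(1))$. Equation (2) and the Cauchy-Schwarz inequality therefore give
$$\int_{\mathcal R_i}V\ge\frac{|\Pi_i|^2}{2m_0}-o(1).$$
Subtracting these contributions in Eqs. (C1) and (C2) leaves
$$\int_{\Omega_{r'}}|\nabla\chi|^2+\sum_i[\mathcal E(\psi_i)-\gamma_{d_i}]\le C\Xi+o(1).\tag{C5}$$

Choose $\Xi_0$ so that the right side is below $E_b/2$. Lemma 3 then gives $|p_i-p_i'|\le C$ for every MHV. By Eq. (C3), $a_i$ lies within $O(1)$ of the corresponding point or points. Thus
$$\mathfrak d(\psi,a)\le C.\tag{C6}$$

### 3. Forces

Apply Eq. (5) to $X_i$. Both $\nabla X_i$ and $\partial_tX_i$ are supported in an annulus of size $\lambda_i$, on which $\bar k\le C/\lambda_i$ and $\int|\mathbf j-\alpha|\le C$. Since $|\partial_tX_i|\le C/T$, Eq. (C3) shows that the $\partial_tX_i$ term integrates over time to $O(1)$.

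On this annulus,
$$\operatorname{Re}(\nabla\psi^\dagger\otimes\nabla\psi)=\mathbf k\otimes\mathbf k+\kappa\mathbf k_s\otimes\mathbf k_s+2\operatorname{sym}\big[\mathbf k\otimes\mathbf j(\chi)+\mathbf k_s\otimes\mathbf j_s(\chi)\big]+O\big(|\nabla\chi|^2+\bar k^2\sqrt V\big).$$
The traceless part of the first two terms is divergence-free away from the vortices. Its flux through a small circle about $a_i$ gives the contribution $-u\cdot\nabla_iW(a)$ to Eq. (5). By Eq. (C5), the remainder contributes $(O(\Xi)+o(1))/\lambda_i$.

We show that the terms linear in the currents vanish on time average. Define
$$\mathbf J(x,\tau)=\lambda_i\,\big[\alpha(\chi)\mathbf 1_{\Omega_{r_1}}\big](o_i+\lambda_ix,T\tau),$$
extended by zero after $t_*$. It is bounded in $L^2(\mathbb R^2)$, uniformly in $\tau$. By Eqs. (A2) and (A3), it differs from the rescaled field $\lambda_i(\mathbf j-\mathbf k)$ by $o(1)$ in $L^1_{\rm loc}$.

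The curl of that field tends to zero as a distribution, by Eqs. (A2) and (C6). By Eq. (4), its divergence is $-(\lambda_i^2/2T)\,\partial_\tau(n-1)$. In the rescaled variables $\|n-1\|_2\le C/\lambda_i$, so the divergence also tends to zero, because $\lambda_i/T\to0$.

Pass to a subsequence along which $t_*/T$ converges. Any weak limit of $\mathbf J$ is then, for almost every $\tau$, a harmonic field in $L^2(\mathbb R^2)$. It must vanish. Thus $\mathbf J\rightharpoonup0$. The same argument applies to $\beta(\chi)$, using the conservation of $F_z$.

In the linear terms, replace $\mathbf j(\chi),\mathbf j_s(\chi)$ by $\alpha(\chi),\kappa\beta(\chi)$. This costs $O(\lambda_i^{-2})$. Replacing $a$ by $b$ in $\mathbf k$ and $\mathbf k_s$ costs $O(\Xi/\lambda_i)$. What remains is the pairing of a weakly vanishing field with a uniformly convergent test field. Its time integral tends to zero uniformly in the upper limit, by the $L^2$ bound. We conclude that
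$$\frac{\lambda_i}T\,[P_i(t)-P_i(0)]=-\int_0^\tau\lambda_i\nabla_iW(b)\,d\tau'+O\Big(\int_0^\tau\Xi\,d\tau'\Big)+o(1).\tag{C7}$$

For a PCV, $\lambda_i/T=\Lambda^{-1/2}$ and $-L\nabla_iW(b)=m_0A_i''+o(1)$.

For a cluster member, $\lambda_i/T=1/\ell$ and $-\ell\nabla_iW(b)=-2\pi\nu_iB_i'^\perp+o(1)$. Moreover, Eqs. (A2) and (C6) give $P_i=-2\pi\nu_i(a_i-o_i)^\perp+O(\Lambda)$.

Equation (C7) therefore bounds every term of $\Xi$, except the PCV positions, by $C\int_0^\tau\Xi+o(1)$.

### 4. Velocity of a PCV

We locate the PCV separately on each length scale $\rho$, and then average over scales. Fix a PCV and drop its index.

Choose a smooth $f$ supported in $(1,2)$ with $\int f(s)\,ds/s=1$. For $2r_1\le\rho\le r_2/3$, define the radial field $Y(x)=f(|x|/\rho)(u\cdot\hat x)\hat x$. Define the vectors $M$ and $\Phi$ by
$$u\cdot M(y,t)=\int Y(x-y)\cdot\mathbf j_s\,dx,\qquad\Phi=\frac{M^\perp}{\pi\kappa\sigma}.$$
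For the ideal current $\kappa\sigma\nabla\vartheta_a$, the multipole expansion gives exactly $\Phi=a-y$ when $|y-a|<\rho$.

On the annulus $\mathcal S=\{\rho/2<|x-a|<3\rho\}$, put
$$\epsilon_\rho=\|\nabla\chi\|_{L^2(\mathcal S)}+\Lambda^{-1},\qquad v_\rho=\|\sqrt V\|_{L^2(\mathcal S)} .$$
By Eq. (A3), $\|\mathbf j_s-\kappa\sigma\nabla\vartheta_a\|_{L^1(\mathcal S)}\le C\rho\epsilon_\rho$. Hence, for $|y-a|\le\rho/2$,
$$\Phi=a-y+O(\rho\epsilon_\rho),\qquad\partial_y\Phi=-\mathbb 1+O(\epsilon_\rho).$$
By Eq. (C5), $\epsilon_\rho$ is small once $\Xi_0$ is small. Then $\Phi$ has a unique zero $y_\rho(t)$ in this disc, and $|y_\rho-a|\le C\rho\epsilon_\rho$. By the implicit function theorem, $\dot y_\rho=(\mathbb 1+O(\epsilon_\rho))\,\partial_t\Phi$.

We compute $\partial_t\Phi$ from Eq. (6). After integration by parts, the terms containing $(n-1)F_z$, $\nabla^2F_z$ and $\nabla\psi^\dagger\otimes f_z\nabla\psi$ are $O(1/\rho)$.

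For the last term of Eq. (6), note that $|N|\le C(\delta+\delta^3)$. The Gagliardo-Nirenberg inequality $\|\delta^3\|_2\le C\|\delta\|_2\|\delta\|_{H^1}^2$ on $\mathcal S$ gives $\|N\|_{L^2(\mathcal S)}\le Cv_\rho$. Because $Y$ is radial about $y_\rho$,
$$|Y\cdot\mathbf k|+|Y\cdot\mathbf k_s|\le C\Big(\frac{|y_\rho-a|}{\rho^2}+\frac1L\Big)\le\frac{C\epsilon_\rho}\rho .$$
Thus $\|Y\cdot\nabla\psi\|_2\le C\epsilon_\rho$, and this term is $O(\epsilon_\rho v_\rho)$.

The remaining term is $-\frac q2\int F_z\operatorname{div}Y$, which is $O(v_\rho)$. Here
$$\operatorname{div}Y=\tilde f(|x|/\rho)\,\frac{u\cdot\hat x}{|x|},\qquad\tilde f(s)=(sf)',\qquad\int\tilde f\,\frac{ds}s=1 .$$
Moving the center from $y_\rho$ to $a$ costs $O(\epsilon_\rho v_\rho)$. Altogether,
$$\dot y_\rho=-\frac\sigma{m_0}\int F_z\,\tilde f(|x-a|/\rho)\,\nabla\vartheta_a+O(\epsilon_\rho v_\rho+1/\rho).$$

Integrate over $d\rho/\rho$. The annuli have bounded overlap in this measure, so the errors add up to $O(1)$ by the Cauchy-Schwarz inequality. The integrated kernel $\int\tilde f\,d\rho/\rho$ is bounded. It equals $1$ on $\mathcal R_i$, except within a bounded factor of its two edges, and vanishes outside.

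Let $\bar y$ be the average of $y_\rho$ with respect to $d\rho/\rho$, whose total weight is $\Lambda(1+o(1))$. Equation (C4) gives
$$\frac{d\bar y}{dt}=\frac{P+o(\sqrt\Lambda)}{m_0\Lambda}.$$
Since $|\bar y-a|\le r_2=o(L)$, it follows that
$$\frac{a(t)-a(0)}L=\frac1{m_0}\int_0^\tau\Pi\,d\tau'+o(1).\tag{C8}$$

### 5. Conclusion of the argument

Equations (C7) and (C8) give $\Xi(\tau)\le C\int_0^\tau\Xi+o(1)$. By Gronwall's inequality, $\Xi\to0$ uniformly on $[0,t_*]$. Together with Eq. (C6), this makes both inequalities defining $t_*$ strict for large $L$. Hence $t_*=\tau_0T$, which proves Eq. (12).

For the Corollary, Eq. (C5) now gives $\int|\nabla\chi_0|^2\to0$, while $\int V(\chi_0)\le C$. By the Poincaré inequality, on any disc with radius a fixed multiple of $L$ or $\ell$, the field $\chi_0$ approaches a constant element of $\mathcal M$ in mean square. Outside the cores, whose relative area vanishes,
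$$F_\perp(\psi)=e^{i\sum\sigma_j\vartheta_j}F_\perp(\chi_0).$$
Together with $|F_\perp|^2\le C(1+V)$ and Eq. (12), this gives both limits.

### 6. Existence of initial states

Choose near-minimizers for each $\gamma_{d_i}$ that are vortex ground states outside a disc. Let their excess energy tend to zero sufficiently slowly with $L$. Place them at $b_i(0)$, and multiply each by the phase factor $G$ of the other vortices, as in Appendix B. Since the total charge vanishes, the field can be made equal to $\psi^\circ$ far away at a cost $o(1)$. The result has $E=H(b)+o(1)$ and $\mathfrak d=o(\Lambda)$.

To set the PCVs in motion, multiply the field by $e^{sf_z}$, where
$$s=-\frac{\sigma_i}{q\sqrt\Lambda}\,A_i'(0)\cdot\nabla\vartheta_i$$
is cut off smoothly to $\mathcal R_i$. There $F_z=2\kappa s+O(s^3)$ and $V=q\kappa s^2+O(s^4)$, while the gradient energy changes by $o(1)$. The energy thus increases by $\frac{m_0}2|A_i'(0)|^2+o(1)$, and Eq. (C4) gives $\Pi_i\to m_0A_i'(0)$. A sufficiently fine mollification yields smooth data satisfying Eq. (11). ∎

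## References

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] L. A. Williamson and P. B. Blakie, Phys. Rev. Lett. **116**, 025301 (2016).

[3] K. Kudo and Y. Kawaguchi, Phys. Rev. A **91**, 053609 (2015).

[4] C.-M. Schmied, T. Gasenzer, and P. B. Blakie, arXiv:1904.13222.

[5] A. M. Turner, Phys. Rev. Lett. **103**, 080603 (2009).

[6] L. A. Williamson and P. B. Blakie, arXiv:2010.12154; see also arXiv:1609.08258.

[7] E. B. Sonin, arXiv:1803.06939.

[8] V. N. Popov, Sov. Phys. JETP **37**, 341 (1973); J.-M. Duan, Phys. Rev. B **49**, 12381 (1994).

[9] J. E. Colliander and R. L. Jerrard, Int. Math. Res. Not. **1998**, 333; F.-H. Lin and J. X. Xin, Commun. Math. Phys. **200**, 249 (1999); R. L. Jerrard and D. Spirn, Arch. Ration. Mech. Anal. **190**, 425 (2008).

[10] R. L. Jerrard, Calc. Var. **9**, 1 (1999); F.-H. Lin, Commun. Pure Appl. Math. **52**, 737 (1999).

[11] H. Brezis and T. Gallouet, Nonlinear Anal. **4**, 677 (1980).

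[12] A. Monteil, R. Rodiac, and J. Van Schaftingen, arXiv:2008.13512.

[13] E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); E. Sandier and S. Serfaty, *Vortices in the Magnetic Ginzburg-Landau Model* (Birkhäuser, 2007), Chap. 4.

[14] M. Eto, K. Kasamatsu, M. Nitta, H. Takeuchi, and M. Tsubota, Phys. Rev. A **83**, 063603 (2011).

[15] F. Bethuel, H. Brezis, and F. Hélein, Calc. Var. **1**, 123 (1993).

[16] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology* (AMS, 2004), Lemma 4.3.2.
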